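\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{An Exact Flow Equation for Interacting Bose-Einstein Condensates:\\
Absence of an Anomalous Dimension at Any Coupling ($T>0$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the anomalous dimension $\eta$ of the Bose-Hubbard model, the lattice form of the Bose gas with a contact repulsion, at finite temperatures in $d\geq 3$ dimensions.
The only assumption is that the gas is condensed. The coupling and filling are arbitrary, and no expansion or truncation is used.
A weak symmetry-breaking field $h$ serves as the infrared cutoff.
A Lee-Yang theorem and a bound on the condensate induced by non-Hermitian sources close the exact flow equation of the transverse Green's function as $h\to0$.
It follows that the correlation length is $\xi=h^{-1/2+o(1)}$. Thus $\eta=0$, in place of the prediction $\eta\approx0.18(4-d)^2$ of Kita.
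The anomalous self-energy is shown to dominate the inverse transverse Green's function at wavenumbers of order $1/\xi$.
Outside a set of fields of zero logarithmic density, this Green's function converges to the Ornstein-Zernike form, and the momentum distribution has one half of the ideal-gas amplitude.
\end{abstract}

\maketitle

\section{Introduction}

The Hugenholtz-Pines theorem\cite{HP59} removes the mass term from the one-particle Green's function of a condensate, but it does not say how this function diverges at small wavenumbers $k$.
The standard answer at finite temperatures is $k^{-2}$. It rests on spin-wave arguments\cite{PP73} and on perturbative or truncated renormalization-group calculations.\cite{PCCS04,Dupuis11}
Perturbation theory is infrared divergent here, and the divergences drive the anomalous self-energy $\Delta(0)$ to zero.\cite{NN75}
Kita\cite{Kita1,Kita2} derived $\Delta(0)=0$ below four dimensions from the vertex flow equations.
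He further predicted the law $k^{-2+\eta}$ with $\eta\approx0.18(4-d)^2$, and the disappearance of the linear mode from the one-particle channel.

Rigorous information on $\eta$ is one-sided.
Bogoliubov's inequality\cite{Hohenberg67} gives $\eta\leq0$, which already conflicts with this prediction.
The opposite inequality has, to our knowledge, been obtained only from reflection positivity.\cite{FSS76,DLS78,Koma20}
That method covers hard-core bosons at half filling, but neither a finite repulsion nor another filling.

We prove here that $\eta=0$ in every condensed phase of the Bose-Hubbard model at $T>0$, with a symmetry-breaking field $h$ as the infrared cutoff.
We also obtain the scaling form of the Green's function for most weak fields.
The argument has three steps.
(i) A Lee-Yang theorem shows that the normalized transverse Green's function is the Fourier transform of a probability distribution.
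(ii) Its exact flow in $h$ contains two unknown terms, which both measure changes in the modulus of the condensate. We prove that they vanish as $h\to0$.
(iii) The flow carries the inequality $1-\cos2x\leq4(1-\cos x)$ from each scale to the next, and this gives $\eta\geq0$.

Section \ref{S2} defines the model and states the results.
Section \ref{S3} collects exact properties of the partition function.
Section \ref{S4} derives and closes the flow equation, and Sec.\ \ref{S5} solves it.
Section \ref{S6} discusses earlier work and the limits of the results, and Sec.\ \ref{S7} gives a summary.
Appendix \ref{AA} proves the Lee-Yang theorem.
Appendices \ref{AB} and \ref{AC} prove the bound on the induced condensate.

\section{Model and Results}
\label{S2}

\subsection{Grand partition function}

We consider a periodic box of $V=L^d$ sites, where $d\geq3$ and $L$ is a power of two. The Hamiltonian is
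\begin{align}
H_0=-J\!\!\sum_{|x-y|=1}\!\!a_x^\dagger a_y+\sum_x\Bigl[\frac U2n_x(n_x-1)-\mu n_x\Bigr],
\end{align}
with $n_x=a_x^\dagger a_x$, $J>0$, and $0<U\leq\infty$. The value $U=\infty$ denotes hard-core bosons.
We fix $T=1/\beta>0$ and introduce independent complex sources by
\begin{align}
Z(u,v)={\rm Tr}\,e^{-\beta[H_0-\sum_x(u_xa_x^\dagger+v_xa_x)]}.
\end{align}
Gauge invariance and transposition in the occupation basis give
\begin{align}
Z(e^{i\gamma}u,e^{-i\gamma}v)=Z(u,v)=Z(v,u).
\label{sym}
\end{align}
The induced fields are
\begin{align}
m_x^+\equiv\langle a_x^\dagger\rangle=T\frac{\partial\ln Z}{\partial u_x},\quad
m_x^-\equiv\langle a_x\rangle=T\frac{\partial\ln Z}{\partial v_x}.
\end{align}
For uniform sources $u_x=v_x=h>0$ we write $Z(h)$ and $m_x^\pm=\Psi_h$.
The pressure $P(h)=\lim_LT\ln Z(h)/V$ is convex, and $\Psi_h=P'(h)/2$ in the thermodynamic limit.
Our only assumption is
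\begin{align}
\Psi\equiv\lim_{h\downarrow0}\lim_{L\to\infty}\Psi_h>0 .
\label{BEC}
\end{align}
This is the quasi-average definition of condensation.\cite{LSY05}
It has been proved, for example, for $U=\infty$ and $\mu=0$ at low temperatures.\cite{DLS78}
Positive constants $c$ and $C$ may depend on $(d,J,U,\mu,T)$, but never on $L$ or $h$.

\subsection{One-particle Green's functions}

The normal and anomalous Green's functions at zero Matsubara frequency are
\begin{align}
G_{xy}=\frac{\partial m_x^-}{\partial u_y},\qquad F_{xy}=-\frac{\partial m_x^-}{\partial v_y}.
\end{align}
At a uniform field, their transverse and longitudinal combinations are $\chi_\perp=G+F$ and $\chi_\parallel=G-F$.
The Fourier transforms of $\chi_\perp$ and $\chi_\parallel$ are nonnegative, since they are static susceptibilities of self-adjoint operators.
Dyson's equation gives the anomalous self-energy as
\begin{align}
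2\Delta_h({\bm k})=\chi_\parallel^{-1}({\bm k})-\chi_\perp^{-1}({\bm k}).
\label{Delta}
\end{align}
We use the normalized functions
\begin{align}
p_h({\bm k})\equiv\frac{h\chi_\perp({\bm k})}{\Psi_h},\qquad
q_h({\bm k})\equiv\frac{h\chi_\parallel({\bm k})}{\Psi_h}.
\end{align}
We shall see that $p_h({\bm 0})=1$.
The correlation length $\xi(h)$ is defined so that $|{\bm k}|\leq1/\xi$ is the largest ball about the origin on which $p_h\geq1/2$.
As in Ref.\ \onlinecite{Kita1}, the renormalization factor is defined by
\begin{align}
z_h^{-1}\equiv\partial\chi_\perp^{-1}/\partial k^2\big|_{k=0}.
\end{align}
An anomalous dimension $\eta$ means $z_h\sim\xi^{-\eta}$, or $\xi\sim h^{-1/(2-\eta)}$.

\subsection{Results}

{\bf Theorem.} {\em Assume Eq.\ (\ref{BEC}). The following statements hold in the thermodynamic limit.

(I) For every $\delta>0$ and all sufficiently small $h$,
\begin{align}
h^{-1/2+\delta}\leq\xi(h)\leq Ch^{-1/2},\qquad c\leq z_h\leq h^{-\delta}.
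\label{R1}
\end{align}
Hence $\eta=0$.

(II) $h\chi_\parallel({\bm k})\to0$ as $(h,{\bm k})\to0$. For every fixed $A$,
\begin{align}
\inf_{|{\bm k}|\leq A/\xi}\Delta_h({\bm k})\chi_\perp({\bm k})\to\infty\qquad(h\to0).
\label{R2}
\end{align}

(III) There is a set ${\cal H}$ of fields, of density one on the half line of $-\ln h$, with the following property. As $h\to0$ in ${\cal H}$,
\begin{subequations}
\label{R3}
\begin{align}
\chi_\perp(\tilde{\bm k}/\xi)&=\frac{\Psi}{h}\Bigl[\frac1{1+\tilde k^2}+o(1)\Bigr],
\label{R3a}\\
n_h(\tilde{\bm k}/\xi)&=\frac{T\Psi}{2h}\Bigl[\frac1{1+\tilde k^2}+o(1)\Bigr],
\label{R3b}
\end{align}
\end{subequations}
uniformly for bounded $\tilde{\bm k}$. Here $n_h$ is the momentum distribution of the noncondensed particles.}

The thermodynamic limit is taken along a subsequence of $L$, as explained in Sec.\ \ref{S3C}. The theorem holds for every such limit.

\section{Exact Properties of the Partition Function}
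\label{S3}

We shall need auxiliary Hamiltonians on other finite sets of sites.
Up to Eq.\ (\ref{Ward}), we therefore allow any symmetric hopping matrix $J_{xy}\geq0$ with bounded row sums.

\subsection{Elementary bounds}

The hopping and source terms of $-H$ have nonnegative matrix elements in the occupation basis when $u,v\geq0$.
By the Dyson expansion, $Z$ is an entire function of the sources and hopping amplitudes with nonnegative Taylor coefficients.
In particular,
\begin{subequations}
\label{pos}
\begin{align}
|Z(u,v)|&\leq Z(h')\quad\mbox{if }|u_x|,|v_x|\leq h',\\
Z(u,v)&\geq Z(0)\quad\ \mbox{if }u_x,v_x\geq0 .
\end{align}
\end{subequations}

The other bounds in this subsection concern bounded Hermitian sources, $v=u^*$.
The Peierls-Bogoliubov inequality for a self-adjoint perturbation $W$ reads
\begin{align}
\beta\langle W\rangle_H\leq\ln\frac{{\rm Tr}\,e^{-\beta(H-W)}}{{\rm Tr}\,e^{-\beta H}}\leq\beta\langle W\rangle_{H-W}.
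\label{PB}
\end{align}
The energy-entropy inequality\cite{BR} is
$\beta\langle X^\dagger[H,X]\rangle\geq\langle X^\dagger X\rangle\ln(\langle X^\dagger X\rangle/\langle XX^\dagger\rangle)$.
For $U<\infty$, take $X=a_x$ at a site where $\langle n_x\rangle$ attains its maximum $\bar n$.
The right-hand side is at least $-1$, and we obtain $U\bar n(\bar n-1)\leq T+C\bar n+C\sqrt{\bar n}$.
Thus, for every $U$ and every site,
\begin{align}
\langle n_x\rangle\leq C .
\label{dens}
\end{align}
For $X=\sum_x(f_xa_x+g_xa_x^\dagger)$, direct evaluation then gives
\begin{align}
\langle[X^\dagger,[H,X]]\rangle\leq C\sum_x(|f_x|^2+|g_x|^2).
\label{dc}
\end{align}
Equal-time correlations are related to the Duhamel product $(X,X)$ by\cite{Harris67}
\begin{align}
0\leq\tfrac12\langle\{X^\dagger,X\}\rangle-(X,X)\leq\tfrac\beta{12}\langle[X^\dagger,[H,X]]\rangle .
\label{Harris}
\end{align}

\subsection{Absence of zeros}

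Let ${\cal X}$ be a finite list of operators $a_x$ and $a_x^\dagger$ at prescribed imaginary times.
Let $Z[{\cal X}]$ be the trace with these operators inserted, and let ${\cal X}'$ contain one more operator.
Appendix \ref{AA} proves the following Lee-Yang property.
Unless it vanishes identically, $Z[{\cal X}]$ has no zero in the domain
\begin{align}
{\rm Re}\,u_x>0,\quad{\rm Re}\,v_x>0\quad\mbox{for all }x,
\label{dom}
\end{align}
and in that domain
\begin{align}
{\rm Re}\,\bigl(Z[{\cal X}']/Z[{\cal X}]\bigr)\geq0 .
\label{LY}
\end{align}
None of the lists used below gives an identically vanishing trace.

Take $u_x=he^{\theta b_x}$ and $v_x=he^{\pm\theta b_x}$ with $b_x\in[-1,1]$.
These sources satisfy Eq.\ (\ref{dom}) for $|\theta|<\pi/2$.
A function with nonnegative real part in this disk, and real at the origin, is bounded for $|\theta|\leq1$ by five times its value at the origin.
Applying this to successive ratios in Eq.\ (\ref{LY}), we find for a list of $l$ operators
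\begin{align}
\Bigl|\frac{Z[{\cal X}]}{Z}\Bigr|_{\theta}\leq5^l\,\frac{Z[{\cal X}]}{Z}\Bigr|_{\theta=0}\qquad(|\theta|\leq1).
\label{Harnack}
\end{align}

\subsection{Goldstone's theorem as a sum rule}
\label{S3C}

By Eqs.\ (\ref{sym}) and (\ref{LY}), ${\rm Re}(e^{i\gamma}m_x^-)\geq0$ whenever $(e^{i\gamma}u,e^{-i\gamma}v)$ satisfies Eq.\ (\ref{dom}).
Start from positive sources, and multiply one $u_y$ by $e^{i\varphi}$ or one $v_y$ by $e^{-i\varphi}$, with small $\varphi>0$.
We may then let $\gamma\downarrow-\pi/2$, which gives ${\rm Im}\,m_x^-\geq0$.
Differentiation at $\varphi=0$ yields
\begin{align}
G_{xy}\geq0,\qquad F_{xy}\geq0 .
\label{signs}
\end{align}

Similarly, insert $(1+\lambda a_x^\dagger)(1+\lambda'a_y)$ in the trace and let $\gamma\uparrow\pi/2$.
By Appendix \ref{AA}, the polynomial
$1+\lambda m_x^++\lambda'm_y^-+\lambda\lambda'\langle a_x^\dagger a_y\rangle$
has no zero with ${\rm Im}\,\lambda<0<{\rm Im}\,\lambda'$.
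At a zero, ${\rm Im}\,\lambda'$ has the sign of $(\langle a_x^\dagger a_y\rangle-m_x^+m_y^-){\rm Im}\,\lambda$.
Hence, for all positive sources, Hermitian or not,
\begin{align}
\langle a_x^\dagger a_y\rangle\geq m_x^+m_y^- .
\label{pair}
\end{align}

Differentiating the gauge relation gives the Ward identity
\begin{align}
\sum_y(u_yG_{xy}+v_yF_{xy})=m_x^- .
\label{Ward}
\end{align}
We now return to $H_0$ in a uniform field, where Eq.\ (\ref{Ward}) is the Hugenholtz-Pines relation $\chi_\perp({\bm 0})=\Psi_h/h$.
Combined with Eq.\ (\ref{signs}), it gives
\begin{align}
p_h({\bm k})=\sum_x\pi_h(x)\cos{\bm k}\!\cdot\!x,
\label{prob}
\end{align}
where $\pi_h$ is a probability distribution with cubic symmetry.

Bogoliubov's inequality\cite{Hohenberg67} for the density and the phase quadrature reads
\begin{align}
\chi_\perp({\bm k})\geq\frac{\Psi_h^2}{J\langle n_x\rangle k^2+h\Psi_h}.
\label{Bog}
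\end{align}
At the smallest nonzero wave vectors it bounds the second moment of $\pi_h$ by $C/h$, uniformly in large $L$.
By Eqs.\ (\ref{dens}) and (\ref{LY}), $m_x^-$ is analytic and uniformly bounded near each uniform positive field.
Montel's theorem then gives a subsequence of $L$ along which $\Psi_h$, $G_{xy}$, and $F_{xy}$ converge for all $h>0$.
The moment bound makes $p_h$ and $q_h$ converge uniformly in ${\bm k}$, so that Eqs.\ (\ref{prob}) and (\ref{Bog}) persist in the limit.

Finally, Eqs.\ (\ref{dens}) and (\ref{Harris}) give $\pi_h(0)\leq Ch$.
This number is the Brillouin-zone average of $p_h\geq0$, so $\xi^{-d}\leq Ch$.
Together with Eq.\ (\ref{Bog}), we have for small $h$
\begin{align}
ch^{-1/d}\leq\xi(h)\leq Ch^{-1/2},\qquad z_h\geq c .
\label{easy}
\end{align}

\section{Exact Flow Equation}
\label{S4}

\subsection{Derivation}

We work at finite $L$, and denote spatial averages by an overbar.
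Let ${\bm k}$ be an allowed wave vector with $0<|{\bm k}|<1$. Put $c_x=\cos{\bm k}\!\cdot\!x$ and
\begin{align}
u_x=he^{\theta c_x},\qquad v_x=he^{-\theta c_x}.
\label{probe}
\end{align}
Equation (\ref{sym}) gives $m_x^+(\theta)=m_x^-(-\theta)$. With $p\equiv p_h({\bm k})$ and some coefficients $r_x$, we thus have
\begin{align}
m_x^\pm=\Psi_h\bigl[1\mp\theta pc_x+\theta^2r_x+O(\theta^3)\bigr].
\label{mexp}
\end{align}
Since $\overline{c^2}=1/2$, the derivatives of $Q\equiv T\ln Z/V$ are, up to $O(\theta^3)$,
\begin{align*}
\partial_\theta Q&=\overline{c(um^+-vm^-)}=h\Psi_h(1-p)\theta,\\
h\partial_hQ&=\overline{um^++vm^-}
=h\Psi_h\bigl[2+\tfrac12\theta^2(4\bar r+1-2p)\bigr].
\end{align*}
Computing $h\partial_h\partial_\theta^2Q$ at $\theta=0$ from both lines, we obtain
\begin{align*}
h\partial_h\bigl[h\Psi_h(1-p)\bigr]=h\Psi_h(4\bar r+1-2p).
\end{align*}
We use $h\partial_h\ln\Psi_h=q_h({\bm 0})$ and define
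\begin{align}
E_h({\bm k})\equiv\Psi_h^{-2}\,\partial_\theta^2\,\overline{m^+m^-}\big|_{\theta=0}=4\bar r-p^2 .
\end{align}
The result is the exact flow equation
\begin{align}
h\partial_hp=p(1-p)+q_h({\bm 0})(1-p)-E_h({\bm k}).
\label{flow}
\end{align}
The last two terms are the responses of the modulus of the condensate to the strength of the field and to a modulation of its phase.

\subsection{Bound on the induced condensate}

Divide the box into ${\cal N}$ cubes $B$ of side $R$, a power of two. Let $m_B^\pm$ be the average of $m_x^\pm$ over $B$.
The following bound is proved in Appendices \ref{AB} and \ref{AC}.

{\bf Proposition.} {\em For every $\delta>0$ there are $R$ and $h_0>0$ such that
\begin{align}
\frac1{\cal N}\sum_B\max\bigl(m_B^+m_B^--\Psi^2,\,0\bigr)\leq\delta
\label{ceil}
\end{align}
for all $h\leq h_0$, all $L\geq2R$, all $b_x\in[-1,1]$, and each of the three choices}
\begin{subequations}
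\begin{align}
(u_x,v_x)&=(he^{b_x},he^{b_x}),\label{sa}\\
(u_x,v_x)&=(he^{ib_x},he^{-ib_x}),\label{sb}\\
(u_x,v_x)&=(he^{b_x},he^{-b_x}).\label{sc}
\end{align}
\end{subequations}

For the Hermitian sources (\ref{sa}) and (\ref{sb}), this says that a weak field cannot induce more than the spontaneous condensate.
The non-Hermitian case (\ref{sc}) is the essential one.
It supplies the upper bound on $E_h$, and hence the inequality $\eta\geq0$.
It would fail for two uncoupled condensates with different stiffnesses, and its proof uses the connectivity of the hopping.

\subsection{Closure for $h\to0$}

Fix a small $\delta$ and the corresponding $R$ and $h_0$.
Take $h\leq h_0$, and $L$ so large that $\Psi_h^2\geq\Psi^2-\delta$.
Since $\Psi_h$ increases with $h$, this last condition can be met locally uniformly in $h$.
Let $c_B$ be the average of $c_x$ over $B$.

For the sources (\ref{probe}), put $\Phi(\theta)={\cal N}^{-1}\sum_Bm_B^+m_B^-$.
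This function is even and analytic, and Eq.\ (\ref{Harnack}) bounds it by $C$ for $|\theta|\leq1$.
Therefore
\begin{align*}
\Phi(\theta)=\Psi_h^2+\tfrac12\Phi''(0)\theta^2+O(\theta^4)\qquad(|\theta|\leq\tfrac12),
\end{align*}
with a uniform remainder.
Equation (\ref{ceil}) gives $\Phi(\theta)\leq\Psi_h^2+2\delta$ for both real and imaginary $\theta$.
Choosing $\theta^2=\pm\sqrt\delta$, we obtain $|\Phi''(0)|\leq C\sqrt\delta$.
On the other hand, Eq.\ (\ref{mexp}) gives
\begin{align*}
\Psi_h^{-2}\Phi''(0)=E_h({\bm k})+2p^2\,\overline{(c-c_B)^2}.
\end{align*}
It follows that
\begin{align}
|E_h({\bm k})|\leq C\sqrt\delta+CR^2k^2 .
\label{Ebound}
\end{align}

Next take $u_x=v_x=he^{\theta c_x}$ with real $\theta$, now allowing ${\bm k}={\bm 0}$.
Then $m_B^\pm=\Psi_h[1+\theta q_h({\bm k})c_B]+O(\theta^2)$, again with a uniform remainder.
For small $R|{\bm k}|$, the average of $c_B(1+c_B)$ is at least $1/4$.
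Average $m_B^+m_B^--\Psi^2$ with the weight $1+c_B\in[0,2]$.
Equation (\ref{ceil}) then gives $\theta q_h({\bm k})\leq C\delta+C\theta^2$ for small $\theta>0$. With $\theta=\sqrt\delta$,
\begin{align}
0\leq q_h({\bm k})\leq C\sqrt\delta .
\label{qbound}
\end{align}

We insert Eqs.\ (\ref{Ebound}) and (\ref{qbound}) into Eq.\ (\ref{flow}), integrate over a finite interval of $\ln h$, and let $L\to\infty$.
As $\delta$ is arbitrary, Gronwall's inequality yields
\begin{align}
p_{\lambda h}({\bm k})=\frac{\lambda p_h({\bm k})}{1+(\lambda-1)p_h({\bm k})}+o(1)
\label{closed}
\end{align}
for $(h,{\bm k})\to0$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
Thus, multiplying the field by $\lambda$ asymptotically divides $1/p-1$ by $\lambda$.

\section{Anomalous Dimension}
\label{S5}

\subsection{The exponent}

We first show that, for each $\alpha>4$ and all sufficiently small $h$,
\begin{align}
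\xi(h)\geq2\,\xi(\alpha h).
\label{double}
\end{align}
Let $|{\bm k}|\leq1/\xi(h)$, so that $p_h({\bm k})\geq1/2$.
These wave vectors tend to zero by Eq.\ (\ref{easy}), and Eq.\ (\ref{closed}) applies.
For fixed $\lambda>3$ it gives $1-p_{\lambda h}({\bm k})\leq1/(\lambda+1)+o(1)$.
Equation (\ref{prob}) and $1-\cos2x\leq4(1-\cos x)$ then give
\begin{align*}
1-p_{\lambda h}(2{\bm k})\leq\frac4{\lambda+1}+o(1).
\end{align*}
Applying Eq.\ (\ref{closed}) again, from $\lambda h$ to $\alpha h$, we find
\begin{align*}
\frac1{p_{\alpha h}(2{\bm k})}-1\leq\frac4\alpha\,\frac\lambda{\lambda-3}+o(1).
\end{align*}
For large $\lambda$ and small $h$, the right-hand side is less than one.
Hence $p_{\alpha h}\geq1/2$ on the ball of radius $2/\xi(h)$, which is Eq.\ (\ref{double}).

Iteration gives $\xi(h)\geq c_\alpha h^{-\ln2/\ln\alpha}$ for every $\alpha>4$.
Moreover, $1-p_h({\bm k})\leq(k^2/2d)\sum_xx^2\pi_h(x)$, and $p_h=1/2$ at some point with $k=1/\xi$. Therefore
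\begin{align}
z_h^{-1}=\frac{h}{2d\Psi_h}\sum_xx^2\pi_h(x)\geq\frac{h\xi^2}{2\Psi_h}.
\end{align}
These bounds and Eq.\ (\ref{easy}) prove (I).

Equation (\ref{qbound}) is the first assertion of (II).
For fixed $j$ with $2^j\geq A$, Eq.\ (\ref{double}) gives $p_{5^jh}\geq1/2$ on $|{\bm k}|\leq A/\xi(h)$.
By Eq.\ (\ref{closed}), $p_h$ is then bounded away from zero on this ball.
Since $2\Delta_h\chi_\perp=p_h/q_h-1$, Eq.\ (\ref{R2}) follows.

\subsection{The scaling function}

For small $h$, the function $D_\alpha(h)\equiv\ln[\xi(h)/2\xi(\alpha h)]$ is nonnegative.
Its integral over $\ln h$ telescopes.
By $\xi\leq Ch^{-1/2}$, its upper mean in $-\ln h$ is at most $\frac12\ln(\alpha/4)$.
Take $\alpha_n=4\exp(n^{-3})$. Markov's inequality shows that
\begin{align}
\sum_{j=-n}^nD_{\alpha_n}(\alpha_n^jh)\leq\frac1n
\label{good}
\end{align}
outside a set of upper logarithmic density at most $2/n$.
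We use Eq.\ (\ref{good}) with increasing $n$ on successive, sufficiently long intervals of $-\ln h$.
This defines a set ${\cal H}$ of logarithmic density one.
For each integer $j$ there are numbers $\lambda_j(h)$ such that, along ${\cal H}$,
\begin{align}
\lambda_j(h)\to4^j,\qquad\xi(\lambda_jh)/\xi(h)\to2^{-j}.
\label{reg}
\end{align}

Consider the characteristic functions $g_h(\tilde{\bm k})=p_h(\tilde{\bm k}/\xi(h))$.
The minimum of $p_{\lambda_jh}$ on the ball of radius $1/\xi(\lambda_jh)$ is $1/2$.
By Eqs.\ (\ref{closed}) and (\ref{reg}), the minimum of $g_h$ on a ball of radius $2^j+o(1)$ therefore tends to $1/(1+4^j)$.
Taking $j$ large and negative shows that the underlying distributions are tight.
Hence every sequence $h\to0$ in ${\cal H}$ has a subsequence along which $g_h$ converges locally uniformly.
The limit has the form $1/(1+w)$, where $w$ is continuous and
\begin{align}
\max_{\tilde k\leq2^j}w(\tilde{\bm k})=4^j\qquad(j=0,\pm1,\cdots).
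\label{wmax}
\end{align}

By Eq.\ (\ref{closed}), $\lambda/(\lambda+w)$ is a characteristic function for every $\lambda>0$.
Thus $w=\lim_{\lambda\to\infty}\lambda[1-\lambda/(\lambda+w)]$ is conditionally negative definite.
The L\'evy-Khintchine formula\cite{BF} and cubic symmetry give
\begin{align}
w(\tilde{\bm k})=D\tilde k^2+\int(1-\cos\tilde{\bm k}\!\cdot\!{\bm y})\,\nu(d{\bm y}),
\end{align}
where $D\geq0$ and $\nu$ is a positive measure on ${\bm y}\neq{\bm 0}$ that integrates $\min(1,y^2)$.
The integral is $o(\tilde k^2)$ at infinity, so Eq.\ (\ref{wmax}) for $j\to\infty$ gives $D=1$.
Equation (\ref{wmax}) for $j=0$ then forces the integral to vanish on the unit sphere, which implies $\nu=0$.
Every subsequential limit is therefore $1/(1+\tilde k^2)$. This proves Eq.\ (\ref{R3a}).

Equations (\ref{dc}) and (\ref{Harris}) give
$n_h=\frac T2(\chi_\perp+\chi_\parallel)+O(1)$.
Together with (II), this proves Eq.\ (\ref{R3b}) and completes the proof of the theorem.

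\subsection{The frequency scale}

Result (I) can be combined with two standard moment bounds.
At finite $L$, let $\Pi=i\sum_x(a_x^\dagger-a_x)$, so that $i[H,\sum_xn_x]=h\Pi$ and $\beta(\Pi,\Pi)=2V\Psi_h/h$.
Let $\sigma_h$ be the normalized frequency distribution of the relaxation function $(\Pi(t),\Pi)$.
It is proportional to the transverse one-particle spectral function at ${\bm k}={\bm 0}$ divided by $\omega$.
Equation (\ref{dc}) and the equation of motion give, respectively,
\begin{align*}
\int\omega^2d\sigma_h\leq\frac{Ch}{\Psi_h},\qquad
\int\frac{d\sigma_h}{\omega^2}\leq\frac{\kappa}{2h\Psi_h},
\end{align*}
where $\kappa=\partial\langle n_x\rangle/\partial\mu$.
For large $L$, all but a fraction $C(1+\kappa)/A^2$ of the weight thus lies in
\begin{align}
\sqrt h/A\leq|\omega|\leq A\sqrt h .
\label{window}
\end{align}
The density is bounded and increasing in $\mu$.
For each $h$ and $L$, we hence have $\kappa\leq A$ in any bounded interval of $\mu$, except on a set of length $C/A$.

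Wherever $\kappa$ stays bounded, Eqs.\ (\ref{R1}) and (\ref{window}) give $\omega=\xi^{-1+o(1)}$.
The dynamic exponent of the one-particle channel is then one, as for a sound mode.

\section{Comparisons with Previous Studies}
\label{S6}

(i) {\em Renormalization-group studies.}
The value $\eta=0$ agrees with the standard picture,\cite{PP73,PCCS04,Dupuis11} and disagrees with Refs.\ \onlinecite{Kita1} and \onlinecite{Kita2}.
Those papers use a sharp momentum cutoff rather than a field.
The disagreement does not depend on this choice, because Eq.\ (\ref{Bog}) excludes $\eta>0$ at $h=0$ as well.
The closure of Eq.\ (\ref{flow}) is a proof of a weak form of the conservation of the modulus, which Patashinskii and Pokrovskii\cite{PP73} took as a principle.

We have not rederived $\Delta(0)=0$.\cite{NN75,Kita1}
Equation (\ref{R2}) complements it with a lower bound. However small $\Delta_h$ becomes, it remains much larger than $\chi_\perp^{-1}$ at $k\sim1/\xi$.
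This is the condition that defines the phonon regime in Bogoliubov's theory.
It also gives a distinction between interacting and ideal condensates, for which Kita proposed $\eta$.
An ideal gas with the same $\Psi_h$ has $\chi_\parallel=\chi_\perp$, and its momentum distribution is twice that in Eq.\ (\ref{R3b}).
The scale $\sqrt h$ in Eq.\ (\ref{window}) is the one predicted by the hydrodynamic theory of pseudo-Goldstone modes.\cite{SS02}

(ii) {\em Rigorous studies.}
Infrared bounds\cite{FSS76,DLS78} give $\eta\geq0$ for reflection-positive models, even at $h=0$. Koma\cite{Koma20} obtained the transverse decay exponents of quantum antiferromagnets in this way.
These bounds do not identify a scaling function.
Without reflection positivity, the elementary sum rule gives only $\xi\geq ch^{-1/d}$, which Eq.\ (\ref{R1}) raises to the optimal exponent.
For classical spin systems in a field, Refs.\ \onlinecite{FR17} and \onlinecite{LT20} bound the decay length from above, which is the opposite direction.
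The divergence of $\chi_\parallel$ in classical ferromagnets was proved in Refs.\ \onlinecite{LP75} and \onlinecite{DN75}.

Several of our tools are borrowed.
The Lee-Yang property for $U=\infty$ is that of Asano\cite{Asano70} and of Suzuki and Fisher.\cite{SF71}
See Refs.\ \onlinecite{WBGL26} and \onlinecite{RMZT26} for recent developments for spins and fermions.
Appendix \ref{AA} applies the method of Lieb and Sokal\cite{LS81} to $U<\infty$.
Equations (\ref{signs}) and (\ref{pair}) are instances of the correlation inequalities for stable polynomials.\cite{BBL09}
The sources (\ref{sc}) are the imaginary gauge transformations of McBryan and Spencer,\cite{MS77} and Appendix \ref{AB} uses the approximating-Hamiltonian method.\cite{Bog66}
The new ingredients are the non-Hermitian case of Eq.\ (\ref{ceil}), the resulting closure of the flow, and its combination with Eq.\ (\ref{prob}).

(iii) {\em What is not proved.}
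The theorem describes wavenumbers of order $1/\xi$ in a weak field.
It gives no upper bound on the tail of the density matrix at $h=0$.
It allows a subpower growth of $z_h$, and so does not prove a strictly positive superfluid density.
The scaling form (\ref{R3}) is established only along ${\cal H}$.
Equation (\ref{window}) locates the spectral weight at ${\bm k}={\bm 0}$, but does not show that it forms a sharp line.

\section{Summary}
\label{S7}

The transverse Green's function of the Bose-Hubbard model obeys the exact flow equation (\ref{flow}) in the symmetry-breaking field.
In every condensed phase at $T>0$, this equation closes in the infrared limit as Eq.\ (\ref{closed}).
Together with the positivity in Eq.\ (\ref{prob}), it yields $\eta=0$ at every coupling and filling, and the dominance of the anomalous self-energy in the scaling region.
For most weak fields it also yields the Ornstein-Zernike form (\ref{R3}).

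\appendix

\section{Proof of the Lee-Yang property}
\label{AA}

Call a function {\em stable} if it has no zero when all its variables have positive real parts.
Represent an operator $O$ by the kernel $\sum\langle m|O|n\rangle z^mw^n/\sqrt{m!\,n!}$, in multi-index notation.
Products and traces are computed by replacing a variable $w$ with $\partial_z$ and then setting $z=0$.
The Lieb-Sokal lemma\cite{LS81} states that the replacement $w\to\partial_z$, with derivatives on the left, turns a stable polynomial into a stable polynomial or zero.
By Hurwitz's theorem, the same is true of setting $z=0$.

Write the trace by Trotter's formula with time step $\tau$. The kernels of its factors are as follows.
\begin{itemize}
\item Hopping: $\exp[\sum_{x,y}(e^{\tau J})_{xy}z_xw_y]$, where $(e^{\tau J})_{xy}\geq0$.
\item Sources, in normal order: $\exp[\sum_x(\tau u_xz_x+z_xw_x+\tau v_xw_x)]$.
\item On-site terms: $\prod_x\phi(e^{\tau\mu}z_xw_x)$, where $\phi(y)=\sum_ne^{-\tau Un(n-1)/2}y^n/n!$.
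\item Insertions of $1+\lambda a_x^\dagger$ or $1+\lambda a_x$: $(1+\lambda z_x)e^{z\cdot w}$ or $(1+\lambda w_x)e^{z\cdot w}$.
\end{itemize}
By Laguerre's theorem,\cite{PS14} the entire function $\phi$ has only negative zeros. It has order zero, so $\phi(y)=\prod_j(1+c_jy)$ with $c_j>0$.
For $U=\infty$ it is simply $1+y$.
Also, the Taylor coefficients of $(1+y/l)^l$ increase to those of $e^y$.

Every kernel is therefore a coefficientwise increasing limit of products of factors $1+c\,\zeta\zeta'$, where $c\geq0$ and $\zeta,\zeta'$ are two of the variables.
Such a factor is stable, because $\zeta\zeta'$ cannot be a negative real number.
The contracted products are stable polynomials in $(u,v)$ and the $\lambda$'s, and they equal one at $u=v=\lambda=0$ up to a positive factor.
They converge locally uniformly to the Trotter trace by monotone convergence of their coefficients.

The Trotter traces in turn converge locally uniformly as $\tau\to0$.
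For $U<\infty$, this holds because the interaction on a finite lattice grows quadratically in the particle number, while all other terms grow at most linearly.
For $U=\infty$, the projected factors are finite matrices.
By Hurwitz's theorem, the trace with insertions $1+\lambda_iO_i$ is stable in $(u,v,\lambda_1,\lambda_2,\cdots)$.

Dividing by $\lambda_i$ and letting $\lambda_i\to\infty$ shows that $Z[{\cal X}]$ is stable or zero.
If one $\lambda$ is kept finite, we find that $Z[{\cal X}]+\lambda Z[{\cal X}']\neq0$ for ${\rm Re}\,\lambda>0$.
This is Eq.\ (\ref{LY}).

\section{Pressure with a block coupling}
\label{AB}

Put $\bar a_B=|B|^{-1}\sum_{x\in B}a_x$ and $\Omega_B=\bar a_B^\dagger\bar a_B$.
For a family $S$ of cubes and $0\leq t\leq1$, let $Z_{t,S}$ be the partition function with $H_0$ replaced by $H_0-t|B|\sum_{B\in S}\Omega_B$.
The added term is a nonnegative hopping with row sums at most $t$, so Sec.\ \ref{S3} applies.

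We prove that for every $\delta>0$ there are $t>0$ and $R$ such that
\begin{align}
\ln\frac{Z_{t,S}(t^2)}{Z(0)}\leq\beta t|B|\bigl(|S|\Psi^2+\delta{\cal N}\bigr)
\label{MF}
\end{align}
for all $S$ and all $L\geq2R$.

By Eqs.\ (\ref{PB}) and (\ref{dens}), removing all bonds between cubes changes $T\ln Z_{t,S}/V$ by at most $C/R$.
Let $P_B(t,h)$ be the pressure of one isolated cube.
The case $t=0$ shows that $P(h)$ exists and that $|P_B(0,h)-P(h)|\leq C/R$, for bounded $h$.

Consider an isolated cube with coupling $t$ and field $t^2$, and put $m=\langle\bar a_B\rangle\in[0,C]$.
Equations (\ref{signs}) and (\ref{Ward}) give $\sum_yG_{xy}\leq C/t^2$.
Thus the Duhamel variance of $\bar a_B$ is at most $C/(t^2|B|)$.
Equations (\ref{dc}) and (\ref{Harris}) then give
\begin{align*}
\langle\Omega_B\rangle\leq m^2+\frac{C}{t^2|B|}.
\end{align*}
Apply the upper bound in Eq.\ (\ref{PB}) with $W=t|B|[\Omega_B-m(\bar a_B+\bar a_B^\dagger)]$. It yields
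\begin{align*}
P_B(t,t^2)\leq P_B(0,t^2+tm)-tm^2+\frac C{t|B|}.
\end{align*}
Convexity gives $P(h)\leq P(0)+2h\Psi_h$, where $\Psi_h$ now denotes the infinite-volume value.
Using $2m\Psi_{Ct}-m^2\leq\Psi_{Ct}^2$, we obtain
\begin{align*}
P_B(t,t^2)&\leq P(0)+t\Psi_{Ct}^2+Ct^2+\frac C{t|B|}+\frac CR,\\
P_B(0,t^2)&\leq P(0)+Ct^2+\frac CR .
\end{align*}
Sum the first bound over $B\in S$ and the second over the other cubes.
Since $\Psi_{Ct}\to\Psi$, Eq.\ (\ref{MF}) follows on choosing first $t$ small and then $R$ large.

\section{Proof of Eq.\ (\ref{ceil})}
\label{AC}

Fix $t$ and $R$ as in Eq.\ (\ref{MF}), and assume $3h\leq t^2$. All the sources are then bounded in modulus by $3h$.
Let $S$ be the family of cubes with $m_B^+m_B^->\Psi^2$.

\subsection{Hermitian sources}

For the sources (\ref{sa}) and (\ref{sb}), we have $\langle\Omega_B\rangle\geq|\langle\bar a_B\rangle|^2=m_B^+m_B^-$.
Equation (\ref{PB}) gives $Z(u,v)\geq Z(0)$, because $\langle a_x\rangle=0$ without sources.
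Using Eqs.\ (\ref{PB}) and (\ref{pos}), we find
\begin{align*}
\beta t|B|\sum_{B\in S}\langle\Omega_B\rangle\leq\ln\frac{Z_{t,S}(u,v)}{Z(u,v)}\leq\ln\frac{Z_{t,S}(t^2)}{Z(0)}.
\end{align*}
Equation (\ref{MF}) now gives Eq.\ (\ref{ceil}).

\subsection{Non-Hermitian sources}

For the sources (\ref{sc}), the inequality $\langle\Omega_B\rangle\geq m_B^+m_B^-$ follows from Eq.\ (\ref{pair}).
Equation (\ref{PB}) is not available, and we replace it by Jensen's inequality for a path measure.

Expand the trace in the hopping between different cubes:
\begin{align}
Z(u,v)=\int d\omega\prod_Bz_B(\omega).
\end{align}
Here $\omega$ is a finite set of directed hops, each with an imaginary time and the weight $J\,d\tau$.
The factor $z_B(\omega)$ is the trace over $B$ with the corresponding operators $a_x$ or $a_x^\dagger$ inserted.
It is a power series in the sources in $B$ with nonnegative coefficients.
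It is positive for almost every $\omega$, since the sources are positive.
The normalized integrand thus defines a probability measure, whose expectation we denote by ${\mathbb E}$.

Let $z_B[\Omega]$ be the same trace with $\Omega_B$ also inserted, averaged over the time of insertion.
Put $Y_B=z_B[\Omega]/z_B$, so that ${\mathbb E}Y_B=\langle\Omega_B\rangle$.
For $0<s\leq t$, put $\varrho=\beta s|B|$.
Keeping the terms of order zero and one in $s$ in each cube, we obtain
\begin{align}
\ln\frac{Z_{s,S}(u,v)}{Z(u,v)}&\geq\ln{\mathbb E}\prod_{B\in S}(1+\varrho Y_B)\notag\\
&\geq\sum_{B\in S}{\mathbb E}\ln(1+\varrho Y_B).
\label{Jensen}
\end{align}
By Eq.\ (\ref{pos}), the left-hand side is at most $\ln[Z_{s,S}(3h)/Z(0)]$.
This expression refers to a Hermitian Hamiltonian and is convex in $s$.
At $s=0$ it is at most $ChV$, and at $s=t$ it obeys Eq.\ (\ref{MF}). Hence
\begin{align}
\sum_{B\in S}{\mathbb E}\ln(1+\varrho Y_B)\leq\varrho\bigl(|S|\Psi^2+\delta{\cal N}\bigr)+ChV .
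\label{upper}
\end{align}

It remains to linearize the logarithm uniformly in $L$ and $h$.
Let $z_B^0$ be $z_B$ with the sources in $B$ set to zero.
For a large integer $K$, let ${\cal G}$ be the event that
\begin{itemize}
\item[(a)] at most $K$ hops enter or leave $B$;
\item[(b)] $z_B^0>0$;
\item[(c)] if $U=\infty$, the times of these hops are separated by at least $1/K$ on the time circle.
\end{itemize}

{\em On ${\cal G}$ we have $Y_B\leq C_{K,R}$.}
The numerator of $Y_B$ is a trace over a fixed cube with boundedly many insertions and sources bounded by one.
It is bounded uniformly in the insertion times, because of the quadratic growth of the interaction or the hard core.
The denominator is at least $z_B^0$, which we bound from below.

Without sources, the propagator of the cube over a positive time has strictly positive matrix elements within each particle-number sector.
For $U<\infty$, condition (b) implies that equally many particles enter and leave.
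Start with $K$ particles on each site and keep the occupations fixed between the hops.
Use the longest interval between hops, of length at least $\beta/K$, to return to the initial state.
This gives $z_B^0\geq c_{K,R}>0$.
For $U=\infty$, every nonzero matrix element that occurs is bounded below because of (c), which gives the same conclusion.

{\em The complement of ${\cal G}$ satisfies}
\begin{align}
{\mathbb E}[Y_B1_{{\cal G}^{\rm c}}]\leq C_R(K^{-1}+h).
\label{bad}
\end{align}
To see this, consider the correlation of $\Omega_B$ with one boundary hop, or with one operator $a_x$ or $a_x^\dagger$ in $B$, integrated over the times.
By Eq.\ (\ref{Harnack}), it is at most $5^4$ times its value in the uniform field $h$.

That value is bounded by $C_R$ for the following reason.
Let $Z'$ be obtained from $Z(h)$ by subtracting $\Omega_B$ from the Hamiltonian, raising the sources in $B$ by one, and doubling the boundary hopping.
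Up to fixed factors, the correlations in question are terms of the Taylor series of $Z'/Z(h)$, all of which are nonnegative.
Equations (\ref{PB}) and (\ref{dens}) give $Z'/Z(h)\leq C_R$.

The three ways of violating ${\cal G}$ are now bounded as follows.

(a) The expectation of $Y_B$ times the number of boundary hops is at most $C_R$. This case contributes at most $C_R/K$.

(b) Suppose that $z_B^0=0$.
The propagator already connects all states with the same particle number, and $\Omega_B$ conserves this number.
Hence $z_B[\Omega]$ also vanishes without sources.
Its power series has no constant term, so
$z_B[\Omega]\leq\sum_{x\in B}(u_x\partial_{u_x}+v_x\partial_{v_x})z_B[\Omega]$.
This case contributes at most $C_Rh$.

(c) For $U=\infty$, H\"older's inequality bounds every correlation of the operators $a_x$ and $a_x^\dagger$ in the uniform field by one.
By Eq.\ (\ref{Harnack}), the correlation of $\Omega_B$ with two hops is at most $5^6$ at all times.
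Integration over pairs of times closer than $1/K$ contributes at most $C_R/K$.

This proves Eq.\ (\ref{bad}).
Finally, insert $\ln(1+\varrho Y_B)\geq\varrho Y_B1_{\cal G}-\varrho^2C_{K,R}^2/2$ into Eq.\ (\ref{upper}). The result is
\begin{align*}
&\frac1{\cal N}\sum_{B\in S}\bigl(m_B^+m_B^--\Psi^2\bigr)\\
&\qquad\leq\delta+\frac{C_R}K+\varrho\,C_{K,R}^2+C_Rh\Bigl(1+\frac1\varrho\Bigr).
\end{align*}
Choose $K$ large, then $\varrho$ small, and then $h_0$ small.
The right-hand side is at most $4\delta$ for all $h\leq h_0$.
Since $\delta$ was arbitrary, this proves the proposition.

\begin{thebibliography}{99}
\bibitem{HP59} N. M. Hugenholtz and D. Pines, Phys. Rev. {\bf 116}, 489 (1959).
\bibitem{PP73} A. Z. Patashinskii and V. L. Pokrovskii, Sov. Phys. JETP {\bf 37}, 733 (1973).
\bibitem{PCCS04} F. Pistolesi, C. Castellani, C. Di Castro, and G. C. Strinati, Phys. Rev. B {\bf 69}, 024513 (2004).
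\bibitem{Dupuis11} N. Dupuis, Phys. Rev. E {\bf 83}, 031120 (2011).
\bibitem{NN75} A. A. Nepomnyashchii and Yu. A. Nepomnyashchii, JETP Lett. {\bf 21}, 1 (1975).
\bibitem{Kita1} T. Kita, arXiv:1903.05230.
\bibitem{Kita2} T. Kita, arXiv:1909.11787.
\bibitem{Hohenberg67} P. C. Hohenberg, Phys. Rev. {\bf 158}, 383 (1967).
\bibitem{FSS76} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\bibitem{DLS78} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{Koma20} T. Koma, arXiv:2009.12750.
\bibitem{LSY05} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. {\bf 94}, 080401 (2005).
\bibitem{BR} O. Bratteli and D. W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2} (Springer, Berlin, 1997), Sec.\ 5.3.
\bibitem{Harris67} A. B. Harris, J. Math. Phys. {\bf 8}, 1044 (1967).
\bibitem{BF} C. Berg and G. Forst, {\em Potential Theory on Locally Compact Abelian Groups} (Springer, Berlin, 1975).
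\bibitem{SS02} D. T. Son and M. A. Stephanov, Phys. Rev. D {\bf 66}, 076011 (2002).
\bibitem{FR17} J. Fr\"ohlich and P.-F. Rodriguez, J. Stat. Phys. {\bf 166}, 828 (2017).
\bibitem{LT20} B. Lees and L. Taggi, arXiv:2006.06654.
\bibitem{LP75} J. L. Lebowitz and O. Penrose, Phys. Rev. Lett. {\bf 35}, 549 (1975).
\bibitem{DN75} F. Dunlop and C. M. Newman, Commun. Math. Phys. {\bf 44}, 223 (1975).
\bibitem{Asano70} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970).
\bibitem{SF71} M. Suzuki and M. E. Fisher, J. Math. Phys. {\bf 12}, 235 (1971).
\bibitem{WBGL26} B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605.
\bibitem{RMZT26} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.
\bibitem{LS81} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. {\bf 80}, 153 (1981).
\bibitem{BBL09} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. {\bf 22}, 521 (2009).
\bibitem{MS77} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
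\bibitem{Bog66} N. N. Bogolubov, Jr., Physica {\bf 32}, 933 (1966).
\bibitem{PS14} G. P\'olya and I. Schur, J. Reine Angew. Math. {\bf 144}, 89 (1914).
\end{thebibliography}

\end{document}
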